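\documentclass{article}
\usepackage{amsmath,amssymb}
\def\n{\noindent}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\SU{{\rm SU}}
\def\U{{\rm U}}
\def\tr{\mathop{\rm tr}}
\def\Re{\mathop{\rm Re}}
\def\H{{\cal H}}
\newcommand{\sect}[1]{\bigskip\n{\bf \S\,#1}\par\smallskip}
\newcommand{\sub}[1]{\medskip\n{\bf #1}\par\smallskip}
\newcommand{\stat}[2]{\medskip\n{\bf #1} {\it #2}\par\smallskip}
\newcommand{\pf}{\n{\it Proof.} }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Zeros of characters and of $S$-characters}

\bigskip
\n{\bf Introduction}

\medskip
Serre [Se 25] has extended a theorem of Burnside to compact Lie groups and to linear algebraic groups in characteristic $0$: an irreducible character $\chi$ of degree $>1$ has a zero of finite order. For connected groups, Deligne ({\it loc.\ cit.}, th.\ 2.16) has shown that this order can be taken to be a prime power.

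In \S\S\,1--2 we sharpen these results, assuming that the constituents of $\chi$ on the identity component have degree $d>1$. There is then a zero of finite order {\it in every connected component}. There is a zero of $p$-power order for {\it every} prime $p$ dividing $d$, and there is a zero whose order in the adjoint group is {\it squarefree}. For a given simple group, ``squarefree'' can be replaced by ``prime'' with at most finitely many exceptions, and with none if the Coxeter number is $\leqslant 15$.

\S\S\,3--7 concern the $S$-characters, of which $\chi\overline\chi$ is an example. Serre asks whether every $S$-character $\ne1$ has a zero of finite order. He also asks whether every $S$-character of a connected group is of the form $\chi\overline\chi$, after passing to a covering. To my knowledge, the only cases settled so far are finite groups for the first question ([Zh 95]), and tori and $\SU(2)$ for both ([Se 04], [Se 25]). We show that {\it both answers are positive for $\SU(3)$}. We also show that the first answer is positive for {\it every compact Lie group, connected or not, whose simple factors are of type ${\sf A}_1$ or ${\sf A}_2$}, cf.\ th.\ 3.2 and th.\ 3.3.

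The two questions remain open for the other types; see \S\,8.

\sect{1. Irreducible characters -- statements.}

\sub{1.1. Notation.}

Let $G$ be a compact Lie group, with identity component $G^0$, and let $\chi$ be an irreducible complex character of $G$. The irreducible constituents of $\chi|G^0$ are conjugate under $G$; we denote their common degree by $d$. The {\it reduced order} of an element of $G^0$ is the order of its image in the adjoint group of $G^0$.

\stat{Theorem 1.2.}{Suppose that $d>1$.

{\rm(a)} Every connected component of $G$ contains a zero of $\chi$ of finite order.

{\rm(b)} If the prime $p$ divides $d$, then $G^0$ contains a zero of $\chi$ whose order is a power of $p$. When $G$ is connected, the converse is true.

{\rm(c)} $G^0$ contains a zero of $\chi$ of finite order whose reduced order is squarefree.}

\stat{Theorem 1.3.}{Let $G$ be connected and almost simple, with Coxeter number $h$. All but finitely many irreducible characters of $G$ have a zero whose reduced order is prime. If $h\leqslant15$, the only exception is the character $1$.}

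\n{\it Remarks.} 1. The hypothesis $d>1$ is needed in (a), as finite groups show. So is the word ``reduced'': the zeros of the character of degree $2$ of $\SU(2)$ have order $4$.

2. For connected $G$, the proof of (b) is Deligne's argument, applied to one prime at a time. For general $G$, (b) answers Question 4.10 of [Se 25] when $d>1$, without the classification of finite simple groups.

3. The proofs apply without change to reductive groups over an algebraically closed field of characteristic $0$. Assertions (a) and (b) then follow for all linear algebraic groups: divide by the unipotent radical and use [Se 25], cor.\ 1.6.

\sect{2. Proofs of theorems 1.2 and 1.3.}

Let $K=Z\times H\to G^0$ be the finite covering in which $Z$ is the identity component of the centre of $G^0$ and $H$ is semisimple and simply connected. Choose a maximal torus $T$ of $K$ and a pinning of $H$. Let $X$ be the character group of $T$. If $\lambda\in X$ is dominant, $V_\lambda$ denotes the corresponding irreducible representation of $K$, and $\chi_\lambda$ its character. The half-sums of the positive roots and of the positive coroots are written $\rho$ and $\rho^\vee$.

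\sub{2.1. The principal one-parameter subgroup.}

Let $\chi_\lambda$ be a constituent of $\chi$. For each root $\alpha>0$, put
$$x_\alpha=\langle\lambda+\rho,\alpha^\vee\rangle,\qquad h_\alpha=\langle\rho,\alpha^\vee\rangle .$$
Let $s(t)\in T$ be the value at $t$ of the cocharacter $2\rho^\vee$. Its reduced order is the order of $t^2$. Weyl's formula gives ([Se 25], th.\ 2.8)
$$\chi_\lambda(s(t))=t^{-\langle\lambda,2\rho^\vee\rangle}D(t^2),\qquad
D(q)=\prod_{\alpha>0}\frac{q^{x_\alpha}-1}{q^{h_\alpha}-1}=\prod_{m>1}\Phi_m(q)^{e_m}.$$
Here $\Phi_m$ is the $m$-th cyclotomic polynomial, and
$$e_m=\#\{\alpha>0: m\mid x_\alpha\}-\#\{\alpha>0: m\mid h_\alpha\}.$$
We have $e_m\geqslant0$, because a character has no poles.

The polynomial $D$ does not change when a diagram automorphism is applied to $\lambda$. It is thus the same for all the constituents of $\chi$. Hence {\it $\chi(s(t))=0$ whenever $t^2$ has order $m$ and $e_m>0$}.

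\sub{2.2. Proof of theorem 1.2 (b) and (c).}

We have $d=D(1)$. Now $\Phi_m(1)=p$ if $m$ is a power of a prime $p$, and $\Phi_m(1)=1$ for the other $m>1$. If $p\mid d$, there is therefore a power $m$ of $p$ with $e_m>0$. We take $t$ of $p$-power order with $t^2$ of order $m$.

Conversely, if $g$ has $p$-power order, then $\chi(g)\equiv\chi(1)$ modulo a prime above $p$. So $\chi(g)=0$ implies $p\mid\chi(1)$. This proves (b).

If $\mu$ is the M\"obius function, we have
$$\sum_m\mu(m)e_m=\#\{\alpha>0:x_\alpha=1\}-\#\{\alpha>0:h_\alpha=1\}.$$
The equality $x_\alpha=1$ holds exactly when $\alpha$ is simple and $\langle\lambda,\alpha^\vee\rangle=0$. As $d>1$, the sum is negative. Hence $e_m>0$ for some squarefree $m$, which proves (c).

\sub{2.3. Proof of theorem 1.3.}

If $\chi_\lambda$ is an exception, then $e_p=0$ for every prime $p$.

Suppose first that $h\leqslant15$. For $n\geqslant1$, put
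$$b(n)=1-\#\{p: p\mid n\}+\#\{p\ {\rm odd}: 2p\mid n\},$$
where $p$ denotes a prime. If $n$ is even, $b(n)=0$. If $n$ is odd, with $k$ distinct prime factors, $b(n)=1-k$. Thus $b(1)=1$, and $b(n)\leqslant0$ for $n>1$, with equality for $2\leqslant n\leqslant14$. Since $h_\alpha\leqslant h-1\leqslant14$, we get
$$\#\{\alpha>0:x_\alpha=1\}\ \geqslant\ \sum_{\alpha>0} b(x_\alpha)\ =\ \sum_{\alpha>0} b(h_\alpha)+\sum_{p\ {\rm odd}}e_{2p}\ \geqslant\ {\rm rank}\,G .$$
Hence $\lambda=0$.

Now let $h$ be arbitrary. All the prime factors of the $x_\alpha$ are $<h$. If $\alpha,\beta$ are adjacent simple roots, $\alpha^\vee+\beta^\vee$ is a coroot $\gamma^\vee$, and $x_\alpha+x_\beta=x_\gamma$. By a theorem of Mahler [Ma 33], the equation $a+b=c$ has finitely many solutions in coprime positive integers whose prime factors lie in a given finite set. The Dynkin diagram being connected, there are finitely many possibilities for the ratios of the $x_\alpha$. Finally, the $x_\alpha$ have no common prime factor $p$, since this would give $e_p>0$. So there are finitely many possibilities for $\lambda$.

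\sub{2.4. Characters on a connected component.}

Let $C$ be a component of $G$. The stabilizer of the pinning is a closed subgroup of $G$ which meets $C$. Elements of finite order are dense in any compact Lie group, so we may choose $g\in C$, of finite order, in this stabilizer. It induces an automorphism $\tau$ of $K$ which preserves $T$. If $t\in T$ has finite order, so has $gt$.

When $\tau\lambda=\lambda$, let $\tau_\lambda$ be the automorphism of $V_\lambda$ which fixes the highest weight vectors and satisfies $\tau_\lambda x\tau_\lambda^{-1}=\tau(x)$ for $x\in K$.

In a representation of $G$, the element $g$ permutes the isotypic components $V_\lambda\otimes M_\lambda$. When $\tau\lambda=\lambda$, it acts on this component by $\tau_\lambda\otimes m_\lambda$, where $m_\lambda$ has finite order. For every virtual character $f$ of $G$, we therefore have
$$f(gx)=\sum_{\tau\lambda=\lambda}c_\lambda\tr(\tau_\lambda x)\qquad(x\in K),\leqno(2.5)$$
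where the $c_\lambda$ are cyclotomic integers, and $c_0$ is the mean of $f$ on $C$.

We use a theorem of Jantzen ([Ja 73], see also [KLP 09]): {\it if $K$ is almost simple, the functions $t\mapsto\tr(\tau_\lambda t)$ on $T$ are the irreducible characters, of highest weight $\lambda$, of a simply connected semisimple group $K_\tau$ with weight lattice $X^\tau$.} For instance, $K_\tau=K$ if $\tau=1$, and $K_\tau=\SU(2)$ if $K=\SU(3)$ and $\tau\ne1$.

The general case reduces to this one. If $\tau$ permutes cyclically the simple factors $H_1,\dots,H_r$, their $\tau$-fixed weights correspond to the $\tau^r$-fixed weights of $H_1$. For $t\in T\cap H_1$, the twisted trace on the tensor product is $\tr((\tau^r)_{\lambda_1}t)$, where $\lambda_1$ is the component of $\lambda$ on $H_1$. We thus put
$$K_\tau=Z_\tau\times\prod (H_1)_{\tau^r},$$
with one factor for each cycle. Here $Z_\tau$ is the torus whose characters are the $\tau$-fixed characters of $Z$. The maximal torus $T_\tau$ of $K_\tau$ is a quotient of $T$, and (2.5) gives
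$$f(gt)=\phi(\bar t),\qquad \phi=\sum c_\lambda\chi'_\lambda .\leqno(2.6)$$
Here $\bar t$ is the image of $t$ in $T_\tau$, and the $\chi'_\lambda$ are the irreducible characters of $K_\tau$. Every element of finite order of $T_\tau$ lifts to an element of finite order of $T$.

\sub{2.7. Proof of theorem 1.2 (a).}

Take $f=\chi$. We need a zero of $\phi$ of finite order.

The constituents of $\chi|G^0$ are conjugate, and $d>1$. Hence there are an almost simple group $L$ and a dominant weight $\nu\ne0$ of $L$ with the following property: every constituent $\lambda$ has a component $(H_i,\lambda_i)$ isomorphic to $(L,\nu)$.

Consider a cycle $H_1,\dots,H_r$. Let $N$ be the set of $\tau^r$-fixed dominant weights $\nu'$ of $H_1$ such that $(H_1,\nu')\simeq(L,\nu)$. The characters $\chi'_{\nu'}$ of $(H_1)_{\tau^r}$, for $\nu'\in N$, have a {\it common} zero of finite order. Indeed:

-- If $\tau^r$ is trivial on $H_1$, they all have the same polynomial $D$, and 2.1 applies.

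-- If not, then $|N|\leqslant1$, and (b) applies to $(H_1)_{\tau^r}$. The bound on $|N|$ is clear if the diagram has only two automorphisms. For ${\sf D}_4$, it holds because a nontrivial element of $S_3$ fixes at most one rearrangement of a given triple.

Choose such a zero for each cycle. Their product is a zero of every $\chi'_\lambda$ occurring in $\phi$, hence a zero of $\phi$.

\sect{3. $S$-characters -- statements.}

\sub{3.1. Known results.}

An {\it $S$-character} of $G$ is a virtual character with real values $\geqslant0$ and with mean $1$. We shall use three facts.

-- An $S$-character $\ne1$ of a finite group has a zero ([Zh 95], th.\ 1).

-- A torus has no $S$-character $\ne1$ ([Se 25], prop.\ 4.6).

-- The $S$-characters of $\SU(2)$ are the squares of the irreducible characters ([Se 25], prop.\ 4.7).

The next two theorems answer Problems 4.4 and 4.5 of [Se 25] for the groups concerned.

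\stat{Theorem 3.2.}{Let $G$ be a compact Lie group such that the simple factors of $G^0$ are of type ${\sf A}_1$ or ${\sf A}_2$. Every $S$-character $\ne1$ of $G$ has a zero of finite order.}

For such a group, Serre's theorem is the special case of the $S$-characters $\chi\overline\chi$.

\stat{Theorem 3.3.}{Let $G$ be a connected compact Lie group whose simple factors are of type ${\sf A}_1$, except for at most one of type ${\sf A}_2$. Every $S$-character of $G$ is of the form $\chi\overline\chi$, where $\chi$ is an irreducible character of a finite connected covering of $G$.}

The proofs are in \S\,5 and in \S\S\,6--7 respectively.

\sect{4. Two inequalities.}

Both come from averaging over a finite subgroup, as in [Se 25], \S\,5. The first one is classical. The subgroups used in the second are of the kind which occur in cubature formulas on a hexagon, cf.\ [LSX 08].

\stat{Lemma 4.1.}{Let $l\geqslant1$, and let $P=\sum_{|k|\leqslant l}a_kz^k$ be $\geqslant0$ on the unit circle. Then $2|a_l|\leqslant a_0$. If equality holds, $P=a_0+a_lz^l+a_{-l}z^{-l}$.}

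\pf The mean of $P$ on the coset $z\mu_l$ of the $l$-th roots of unity is $Q(z)=a_0+2\Re(a_lz^l)$. Hence $Q\geqslant0$, which is the inequality. In case of equality, $Q$ vanishes on some coset, and both $P$ and $Q$ have double zeros at its $l$ points. The polynomial $z^{l-1}(P-Q)$ has degree $\leqslant2l-2$, so it is $0$.

\sub{4.2. The hexagon of a function on $\SU(3)$.}

Let $T$ now be the diagonal torus of $\SU(3)$. Its character group is
$$X=\{x\in\R^3: x_1+x_2+x_3=0,\ x_i-x_j\in\Z\}.$$
We write $e^x$ for the character defined by $x$, and $|x|$ for the Euclidean length. Put $\sigma x=(x_2,x_3,x_1)$. The six maps $\pm\sigma^i$ will be called the {\it rotations}. Let $\delta=\prod_{i<j}|z_i-z_j|^2$ be the Weyl density.

Let $\phi$ be a complex linear combination of characters, with values $\geqslant0$ and mean $1$. On $T$, write
$$F=\phi\delta=\sum_{x\in X}F_xe^x .$$
We have $F_0=6$, by Weyl's integration formula. The $F_x$ are invariant under permutation of the coordinates, and $F_{-x}=\overline{F_x}$. Since $\delta$ vanishes on the kernel of each root $\alpha$, we have
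$$\sum_{x\in y+\Z\alpha}F_x=0\qquad{\rm for\ all}\ y\in X.\leqno(4.3)$$

Let $m$ be the maximum of $x_1$ on the support of $F$. This support is contained in the regular hexagon
$$\H=\{x\in X\otimes\R:\ |x_1|,|x_2|,|x_3|\leqslant m\}$$
and meets each of its sides. The vertices of $\H$ are the $m\alpha$, and its boundary points $u$ satisfy $\frac32m^2\leqslant|u|^2\leqslant2m^2$.

If $\phi=1$, then $m=2$. Otherwise $m\geqslant8/3$. Indeed, the maximum of $x_1$ is additive for products, and every nonzero $x\in X$ has a coordinate of absolute value $\geqslant2/3$.

\stat{Proposition 4.4.}{Let $u\in X$ lie on the boundary of $\H$, and let $j^3=1$. Then $\Re(jF_u)\geqslant-1$. If equality holds and $\phi\ne1$, then $\phi$ has a zero of finite order.}

\pf Let $\Lambda=\Z u+\Z\sigma u$, and let $B$ be the finite subgroup of $T$ orthogonal to $\Lambda$. The lattice $\Lambda$ is hexagonal. Apart from $0$ and the six rotates of $u$, its elements have squared length $\geqslant3|u|^2>2m^2$, so they are outside $\H$.

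Choose $t\in T$ such that $e^u,e^{\sigma u},e^{\sigma^2u}$ all take the value $j$ at $t$. The elements of $tB$ have finite order, and the mean of $F$ on $tB$ is
$$\sum_{x\in\Lambda}F_xe^x(t)=6+6\Re(jF_u).$$
This gives the inequality. In case of equality, $F$ vanishes on $tB$. It remains to see that $\delta$ does not, when $\phi\ne1$.

Suppose that $tB$ is covered by the kernels of the three roots $\sigma^i\alpha$. These roots have the same order $r$ on $B$, and each kernel contains at most $|B|/r$ points of $tB$. Hence $r\leqslant3$. As $r\alpha\in\Lambda$, we also have $2r^2\geqslant|u|^2\geqslant32/3$. So $r=3$, and the three kernels meet $tB$ in nonempty, disjoint sets.

Since $|3\alpha|^2=18<3|u|^2$, the vector $3\alpha$ is a rotate of $u$. Evaluating $e^{3\alpha}$ at a point of $tB$ in the kernel of $\alpha$, we find $j=1$. But then $tB$ contains $1$, which belongs to all three kernels. This is a contradiction.

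\stat{Corollary 4.5.}{If $\phi\ne1$ is an $S$-character of $\SU(3)$, there is a point $u$ on the boundary of $\H$ with $F_u=-1$. In particular, $\phi$ has a zero of finite order.}

\pf The coefficients of $F$ on a side of $\H$ are integers, not all zero, and their sum is $0$ by (4.3). One of them is negative. By prop.\ 4.4, it is $-1$.

\sect{5. Proof of theorem 3.2.}

To pass to products and to disconnected groups, we need to allow cyclotomic coefficients. If $p$ is a prime, put $\pi_p=1-\zeta_p$, where $\zeta_p$ is a primitive $p$-th root of unity. Divisibility is meant in the ring of algebraic integers.

\stat{Lemma 5.1.}{Let $c$ be a cyclotomic integer divisible by $\pi_p$. Suppose that $\Re(jc')>-1$ for every conjugate $c'$ of $c$ and every cube root of unity $j$. Then $c=0$.}

\pf Suppose $c\ne0$. The hypothesis implies $|c'|<2$, so all the conjugates of $|c|^2$ lie in $(0,4)$. By Kronecker's theorem, $|c|^2=|1-\xi|^2$, where $\xi\ne\pm1$ is a root of unity. Then $\pi_p$ divides $1-\xi$, which forces $\xi$ to have order $p$. In particular, $p$ is odd.

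The quotient $\eta=c/(1-\xi)$ is an algebraic integer whose conjugates have modulus $1$. It is thus a root of unity.

After a conjugation, we may assume that $1-\xi=1+e^{2i\theta}$, with $\theta=\pi/2p$. Then $c=re^{i\psi}$ with $r=2\cos\theta$, and $\eta=e^{i(\psi-\theta)}$. We have
$$0<\prod_{j^3=1}(2+2\Re(jc))=8-6r^2+2r^3\cos3\psi .$$
Since $2\leqslant r^2\leqslant4$, this gives
$$\cos3\psi>(3r^2-4)/r^3\geqslant r/2=\cos\theta.$$
Hence $\eta^3$ lies on the open arc of arguments between $-2\pi/p$ and $-\pi/p$. The same reasoning applies to its conjugates over $\Q(\zeta_p)$.

This arc contains no root of unity of $\Q(\zeta_p)$. So the order of $\eta^3$ is $p^an$, with $p\nmid n$, and with $a\geqslant2$ or $n\geqslant3$. The mean of its conjugates over $\Q(\zeta_p)$ is $0$ if $a\geqslant2$. Otherwise it has modulus $|\mu(n)|/[\Q(\zeta_n):\Q]\leqslant1/2$. But a mean of points on an arc of length $\leqslant\pi/3$ has modulus $\geqslant\sqrt3/2$. This is a contradiction.

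\sub{5.2. Totally positive functions.}

Let $K$ be a product of copies of $\U(1)$, $\SU(2)$ and $\SU(3)$. Let $\phi$ be a linear combination of irreducible characters of $K$ whose coefficients are cyclotomic integers. We call $\phi$ {\it totally positive} if its value at each element of finite order is a totally positive algebraic number.

Let $\phi^\gamma$ be obtained by applying a Galois automorphism $\gamma$ to the coefficients. If $t$ has order $N$ and $\gamma$ acts on $\mu_N$ by the $k$-th power, then $\gamma(\phi(t))=\phi^\gamma(t^k)$. So, if $\phi$ is totally positive, each $\phi^\gamma$ is $>0$ at the elements of finite order, and $\geqslant0$ everywhere.

\stat{Proposition 5.3.}{Suppose that $\phi$ is totally positive with mean $1$, and that the coefficients of $\phi-1$ are divisible by $\pi_p$, for some prime $p$. Then $\phi=1$.}

\pf Suppose first that $K$ has only one factor, and that $\phi\ne1$.

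If $K=\U(1)$, apply lemma 4.1 to $\phi^\gamma$. If $K=\SU(2)$, apply it to $\phi^\gamma\,|z-z^{-1}|^2$, which has constant term $2$. In both cases, all the conjugates of the leading coefficient of $\phi$ have modulus $\leqslant1$. This is impossible for a nonzero multiple of $\pi_p$.

If $K=\SU(3)$, choose $u$ on the boundary of $\H$ with $F_u\ne0$. As $m>2$, the point $u$ is outside the support of $\delta$, so $\pi_p$ divides $F_u$. The $\phi^\gamma$ all have the same hexagon, and they have no zero of finite order. By prop.\ 4.4, $c=F_u$ satisfies the hypothesis of lemma 5.1, a contradiction.

Now let $K=K_1\times K_2$, and use induction. The function $y\mapsto\int_{K_1}\phi(x,y)\,dx$ satisfies the hypotheses on $K_2$, so it is $1$. For each $y$ of finite order, $\phi(\cdot,y)$ then satisfies them on $K_1$, so it is $1$ too. By density, $\phi=1$.

\stat{Proposition 5.4.}{An $S$-character $f$ of $K$ with no zero of finite order is equal to $1$.}

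\pf If $K$ has one factor, this follows from 3.1 and cor.\ 4.5.

Let $K=K_1\times K_2$. By induction, $\int_{K_1}f(x,y)\,dx=1$ for all $y$. Thus $f(\cdot,1)$ is an $S$-character of $K_1$, and by induction it is $1$.

Let $y\in K_2$ have prime order $p$. The function $f(\cdot,y)$ is totally positive with mean $1$. Its coefficients are congruent modulo $\pi_p$ to those of $f(\cdot,1)=1$. By prop.\ 5.3, $f(\cdot,y)=1$. The elements of prime order are dense in $K_2$, so $f=1$.

\sub{5.5. End of the proof.}

Let $f$ be an $S$-character of $G$ with no zero of finite order. The means of $f$ on the components of $G$ define an $S$-character of $G/G^0$ (compare [BJM 24], \S\,3). It has no zero, since each component contains elements of finite order. By Zhmud's theorem, $f$ has mean $1$ on every component.

We show that $f=1$ on a component $C$, by induction on the order $n$ of $C$ in $G/G^0$. For $n=1$, apply prop.\ 5.4 to a covering of $G^0$.

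For $n>1$, choose a prime $p$ dividing $n$. Let $x\in C$ have finite order $N$. The restriction of $f-1$ to $\langle x\rangle$ is $P(\varepsilon)$, where $\varepsilon$ is a faithful character of degree $1$ and $P\in\Z[q]$. By induction, it vanishes on $\langle x^p\rangle$. Hence $P$ is divisible by $q^{N/p}-1$, and $f(x)\equiv1\pmod{\pi_p}$. Moreover $f(x)$ is totally positive, because its conjugates are values of $f$ at powers of $x$.

Consider the function $\phi$ of (2.6). The group $K_\tau$ is of the type considered in 5.2, and $\phi$ is totally positive with mean $1$. The values of $\phi-1$ at elements of finite order are divisible by $\pi_p$. So are its coefficients, by Fourier inversion on the $\ell$-torsion of $T_\tau$, where $\ell\ne p$ is a large prime. By prop.\ 5.3, $\phi=1$. By (2.5), $f=1$ on $C$.

\sect{6. The $S$-characters of $\SU(3)$.}

For integers $0<a<M$, put
$$A_{a,M}=\det(1,z_i^a,z_i^M)_{i=1,2,3}.$$
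By Weyl's formula, the functions $\chi\overline\chi\delta$, with $\chi$ irreducible, are the $|A_{a,M}|^2$ with $a\leqslant M/2$. Let $f\ne1$ be an $S$-character. We have to show that $F=f\delta$ is one of them.

\sub{6.1. Decomposition into cosets.}

The $F_x$ are integers, invariant under permutations and rotations. By cor.\ 4.5, we may choose
$$u=(m,-a,-b),\qquad a\geqslant b\geqslant0,\quad a+b=m,\quad F_u=-1 .$$
We have $a\ne b$. Otherwise the Weyl orbit of $u$ would have three elements. Its sum would be a virtual character $\theta$ with $F_u=2\langle f,\theta\rangle$, which is even.

Let $\Lambda$ and $B$ be as in the proof of prop.\ 4.4. The function $F\geqslant0$ vanishes on $B$, hence does so to order $2$. For $C\in X/\Lambda$, put $F_C=\sum_{x\in C}F_xe^x$. It is a linear combination of the translates of $F$ by $B$, so it vanishes to order $2$ at $1$. In other words,
$$\sum_{x\in C}F_x=0,\qquad\sum_{x\in C}F_x\,x=0 .\leqno(6.2)$$

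\stat{Lemma 6.3.}{The point $u$ is a vertex of $\H$, i.e.\ $b=0$.}

\pf Suppose that $a>b>0$. Put
$$u'=-\sigma u=(a,b,-m),\qquad w=u-u'=-\sigma^2u,\qquad v=(m,-b,-a),$$
and $U=e^{-u}$, $U'=e^{-u'}$. Let $\H_0$ be the convex hull of the rotates of $u$. It is the sum of the three segments $[0,\sigma^iw]$, and it touches all six sides of $\H$. Hence:

\smallskip
$(*)$ {\it A polygon contained in $\H$ which has $\H_0$ as a Minkowski summand is equal to $\H_0$.}

\smallskip
{\it The coset $C=v+\Lambda$.} We have $F_v=-1$ and $|v|=|u|$, but $v$ is not a rotate of $u$. So $v\notin\Lambda$ and $v\notin\H_0$.

The six rotates of $C$ are distinct. Indeed, the vectors of $\Lambda$ of squared length $k|u|^2$ form a single orbit under rotations, for $k=1,3,4$. If $\eta\ne1$ is a rotation, $(\eta-1)v\in\Lambda$ would therefore make $v$ a rotate of $u$.

A point $v-iu-ku'$ of $C$ lies in $\H$ if and only if
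$$0\leqslant im+ka\leqslant2m,\qquad -a\leqslant ia-kb\leqslant m+b,\qquad -b\leqslant ib+km\leqslant m+a .$$
If $k\geqslant2$, the second condition gives $i\geqslant0$, and the third fails. If $k\leqslant-1$, the third gives $i\geqslant2$, and the second fails. The first condition then leaves only
$$(i,k)=(0,0),\ (1,0),\ (2,0),\ (0,1),\ (1,1).$$
The solutions of (6.2) on these five points form a space of dimension $2$. As $F_v=-1$, there is an integer $c$ such that
$$F_C=-e^v(1-U)(1-U')+c\,e^v(1-U)(U-U').\leqno(6.4)$$

{\it Restriction to $Y=\ker e^w$.} On $Y$ we have $U=U'$. By (6.2), each $F_{C'}$ restricts to $|1-U|^2g_{C'}$, where $g_{C'}$ has integer coefficients and is supported in $C'/\Z w$. We have $g_\Lambda=2$ and $g_C=e^{v-u}$. Thus $g=\sum g_{C'}$ is $\geqslant0$ on $Y$, with constant term $2$.

Write $w=nw_0$ with $w_0$ primitive in $X$. Identify $Y$ with $\U(1)\times\mu_n$, the second coordinate being $\kappa=e^{w_0}$. Then
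$$g=\sum_{|k|\leqslant l}g_k(\kappa)z^k,\qquad g_l\ne0.$$
Since $v-u$ is not proportional to $w$, we have $l\geqslant1$. Let $\varepsilon$ be a character of $\mu_n$ occurring in $g_l$. By lemma 4.1,
$$1\leqslant|\langle g_l,\varepsilon\rangle|\leqslant\langle|g_l|,1\rangle\leqslant\textstyle\frac12\langle g_0,1\rangle=1 .$$
All these are equalities. Hence $s=|g_l|=g_0/2=\pm\overline\varepsilon g_l$ is an $S$-character of $\mu_n$, and lemma 4.1 gives
$$g=s\cdot(2\pm\varepsilon z^l\pm\overline\varepsilon z^{-l}).$$

Suppose that $s\ne1$. Some nontrivial character has in $s$ a coefficient of modulus $\geqslant1=\langle s,1\rangle$. That character is constant on the support of $s$, so $s$ vanishes on at least half of $\mu_n$. As $F\geqslant0$, it is then divisible by $(e^{w_0}-\kappa)^2$ for at least $n/2$ values of $\kappa$. The same holds with $\sigma w_0$ and $\sigma^2w_0$ in place of $w_0$. By $(*)$, the Newton polygon of $F$ is $\H_0$. This contradicts $F_v\ne0$.

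Therefore $s=1$, and $g=2+e^{v-u}+e^{u-v}$. This means that {\it $F_{C'}$ vanishes on $Y$ unless $C'$ is $\Lambda$ or $\pm C$}.

\smallskip
{\it Conclusion.} Apply the rotations to this last statement. If $C'$ is neither $\Lambda$ nor a rotate of $C$, then $F_{C'}$ is divisible by $\prod_i(1-e^{\sigma^iw})$. If it were nonzero, its Newton polygon would be $\H_0$ by $(*)$. But the vertices of $\H_0$ are in $\Lambda$. So $F_{C'}=0$. Also, $F_C$ vanishes where $U'=1$, so that $c=0$ in (6.4).

The negative coefficients of $F$ are therefore all equal to $-1$, and they occur at the rotates of $u$, $v$ and $v-u-u'$. Let $\alpha$ be a root. The line $\R\alpha$ contains no rotate of $u$ or $v$, and at most two rotates of $v-u-u'$. Hence $\sum_{x\in\Z\alpha}F_x\geqslant6-2$, which contradicts (4.3).

\sub{6.5. The shape of $F$.}

We now have $u=M\alpha$, where $\alpha$ is a root and $M=m$ is an integer. The hexagon $\H$ is the union of six triangles of the lattice $\Lambda$. Let $C\ne\Lambda$ be a coset.

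If $C$ meets no side of these triangles, $C\cap\H$ consists of three non-collinear points. Then $F_C=0$, by (6.2).

Otherwise, after a rotation, $C$ contains a point $a\alpha$ with $a$ an integer, $0<a<M$. Then $C\cap\H$ is the set of vertices of a rhombus: $a\alpha$, $(a-M)\alpha$, and two points of the boundary of $\H$. By (6.2), the coefficients are $-\gamma_a$ at the first two points and $\gamma_a$ at the other two, for some integer $\gamma_a$.

Thus $F-F_\Lambda$ is a linear function of the $\gamma_a$. We have $\gamma_a=\gamma_{M-a}$ by symmetry, and $\sum\gamma_a=2$ by (4.3). In particular, $\gamma_{M/2}$ is even when $M$ is even. The function $|A_{a,M}|^2$ has the same shape; its sequence $\gamma$ is the sum of the unit vectors of indices $a$ and $M-a$. Consequently
$$F=\sum_{1\leqslant a\leqslant M/2}c_a|A_{a,M}|^2,\qquad c_a\in\Z,\quad\sum c_a=1.\leqno(6.6)$$
The next lemma completes the case of $\SU(3)$. The use of root lattices to study Gram matrices with diagonal $2$ is borrowed from [CGSS 76].

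\stat{Lemma 6.7.}{If a function of the form {\rm(6.6)} is $\geqslant0$, only one of the $c_a$ is nonzero.}

\pf We may assume that $M$ and the indices $a$ with $c_a\ne0$ have no common factor, since the power maps of $T$ are surjective. We may also assume $M\geqslant3$. By homogeneity, $F\geqslant0$ on $\U(1)^3$. At the point $(1,y,z)$,
$$A_{a,M}=(y^a-1)(z^M-1)-(y^M-1)(z^a-1).$$
For $\kappa\in\mu_M$, this gives
$$F(1,\kappa,z)=|z^M-1|^2g(\kappa),\qquad g(\kappa)=\sum c_a|1-\kappa^a|^2\geqslant0 .$$

Suppose that $g(\kappa)=0$. Then the derivative of $F(1,\kappa e^{i\epsilon},z)$ at $\epsilon=0$ vanishes for all $z$. In this derivative, the terms whose exponent in $z$ is not a multiple of $M$ add up to
$$\sum_a2c_a\Re\big(iM(\kappa^{-a}-1)(z^a-z^{a-M})\big).$$
The coefficient of $z^a$ is $iMc_a(\kappa^{-a}-1)$ if $a<M/2$. It is $iMc_a(\kappa^a+\kappa^{-a}-2)$ if $a=M/2$. Hence $\kappa^a=1$ whenever $c_a\ne0$, and so $\kappa=1$.

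Consider the circulant matrix of size $M$ whose eigenvalues are the $g(\kappa)$. It is integral and symmetric, with diagonal $2$. It is positive semidefinite, and its kernel is spanned by $(1,\dots,1)$. It is thus the Gram matrix of vectors $r_0,\dots,r_{M-1}$ of squared length $2$, whose only linear relation is $\sum r_i=0$.

These vectors generate a root lattice $L$ of rank $M-1$. It is irreducible, since no proper subsum of the $r_i$ vanishes. Moreover
$$\det L=\frac1M\prod_{\kappa\ne1}g(\kappa)=M\prod_{\kappa\ne1}\frac{g(\kappa)}{|1-\kappa|^2}\ \geqslant\ M,$$
because the last product is a positive rational number and an algebraic integer.

The lattices ${\sf D}_n$ ($n\geqslant4$), ${\sf E}_6$, ${\sf E}_7$, ${\sf E}_8$ have determinant at most equal to their rank. Hence $L$ is of type ${\sf A}_{M-1}$. Its roots are the oriented edges of a complete graph on $M$ vertices. As the only relation among the $r_i$ is their sum, they form an oriented cycle. So $r_0$ has scalar product $-1$ with two of the $r_i$, and $0$ with the other $M-3$. This means that one $c_a$ is $1$ and the others are $0$.

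\sect{7. End of the proof of theorem 3.3.}

We may assume that $G=K_0\times\U(1)^k\times\SU(2)^r$, where $K_0$ is $1$ or $\SU(3)$. The theorem is known for $K_0$. We adjoin the other factors one at a time, beginning with the circles.

\stat{Lemma 7.1.}{Let $K$ be such a product, for which the theorem holds. Let $\chi$ be an irreducible character of $K$, and let $\beta$ be a real virtual character of mean $0$ with $|\beta|\leqslant|\chi|^2$. Then $\beta=0$.}

\pf The functions $|\chi|^2\pm\beta$ are $S$-characters, so they are of the form $|\chi_\pm|^2$. Their sum is $2|\chi|^2$. It is thus enough to see that the distinct functions $|\chi|^2$ are linearly independent.

This may be checked on each factor. It is clear for $\U(1)$ and $\SU(2)$. For $\SU(3)$, the weight $(M,-a,a-M)$ occurs in $|A_{a,M}|^2$, and in no other $|A_{a',M'}|^2$ with $M'\leqslant M$.

\sub{7.2. Adjoining a circle.}

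Let $K$ be the product of $K_0$ by a torus. Let $f=\sum_{|k|\leqslant l}f_kz^k$ be an $S$-character of $K\times\U(1)$, with $f_l\ne0$. Then $f_0$ is an $S$-character of $K$, so $f_0=|\chi|^2$, where $\chi$ is an irreducible character of $K_0$. We must show that $l=0$.

If not, $2|f_l|\leqslant|\chi|^2$ by lemma 4.1. Taking a Fourier coefficient in the torus variables, we obtain a virtual character $c\ne0$ of $K_0$ with $2|c|\leqslant|\chi|^2$. Its mean is an integer of modulus $\leqslant1/2$, hence $0$. This excludes $K_0=1$.

For $K_0=\SU(3)$, lemma 7.1 gives $c+\overline c=0$. So $\phi=|\chi|^2+2ic$ is $\geqslant0$, with mean $1$. Let $\H$ be its hexagon. The real and imaginary parts of the coefficients of $\phi\delta$ are the coefficients of $|\chi|^2\delta$ and of $2c\delta$.

By prop.\ 4.4, the imaginary parts on the boundary of $\H$ have modulus $\leqslant\sqrt3<2$. Hence $c\delta$ is supported in the interior of $\H$, and $\H$ is the hexagon of $|\chi|^2\delta=|A_{a,M}|^2$.

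Now $A_{a,M}$ vanishes on the group $B$ attached to $u=M\alpha$. So $c\delta$ vanishes there to order $2$, and its coefficients satisfy (6.2). By the description of the cosets in 6.5, every nonzero solution of (6.2) supported in $\H$ involves a boundary point. Hence $c=0$, a contradiction.

\sub{7.3. Adjoining $\SU(2)$.}

Let $f$ be an $S$-character of $K\times\SU(2)$, the theorem being true for $K$. Write
$$f\cdot|z-z^{-1}|^2=\sum_{|k|\leqslant l}\beta_kz^k,\qquad l\geqslant1,\quad\beta_l\ne0 .$$
The $\beta_k=\beta_{-k}$ are real virtual characters of $K$. Moreover $\beta_0/2$ is an $S$-character of $K$, say $|\chi|^2$.

By lemma 4.1, $|\beta_l|\leqslant|\chi|^2$. By lemma 7.1, the mean of $\beta_l$ is not $0$. It is thus $\pm1$, which forces $\beta_l=\pm|\chi|^2$. The equality case of lemma 4.1 then shows that $f$ is the product of $|\chi|^2$ by a function on $\SU(2)$. That function is an $S$-character, hence the square of an irreducible character. This concludes the proof.

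\sect{8. What remains open.}

Theorems 3.2 and 3.3 do not settle Serre's problems in general. Their starting point is that, for ${\sf A}_2$, every negative integer coefficient on the boundary gives equality in prop.\ 4.4. For ${\sf B}_2$ and ${\sf G}_2$, the same averaging gives only $F_u\geqslant-2$, and a coefficient $-1$ does not produce a zero. I have not been able to treat these two types, nor to prove th.\ 3.3 for $\SU(3)\times\SU(3)$.

I also do not know whether th.\ 1.3 has any nontrivial exception. In type ${\sf A}$, there is none if the following question has a positive answer (take for $A$ the set of coordinates of $\lambda+\rho$).

\stat{Problem 8.1.}{Let $A$ be a finite subset of $\Z$. Suppose that, for every prime $p$, the numbers of elements of $A$ in the residue classes mod $p$ differ by at most $1$. Does $A$ consist of consecutive integers?}

By 2.3, the answer is yes for $|A|\leqslant15$. For related questions on the cyclotomic factors of polynomials such as $D$, see [BS 23].

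\bigskip
\centerline{\bf References}
\medskip

\n[BS 23] S.C. Billey \& J.P. Swanson, {\it Cyclotomic generating functions}, arXiv 2305.07620.

\n[BJM 24] T. Breuer, M. Joswig \& G. Malle, {\it Zeros of $S$-characters}, arXiv 2408.16785.

\n[CGSS 76] P.J. Cameron, J.M. Goethals, J.J. Seidel \& E.E. Shult, {\it Line graphs, root systems, and elliptic geometry}, J. Algebra {\bf43} (1976), 305--327.

\n[Ja 73] J.C. Jantzen, {\it Darstellungen halbeinfacher algebraischer Gruppen und zugeordnete kontravariante Formen}, Bonner Math. Schriften {\bf67} (1973).

\n[KLP 09] S. Kumar, G. Lusztig \& D. Prasad, {\it Characters of simplylaced nonconnected groups versus characters of nonsimplylaced connected groups}, Contemp. Math. {\bf478} (2009), 99--101.

\n[LSX 08] H. Li, J. Sun \& Y. Xu, {\it Discrete Fourier analysis, cubature, and interpolation on a hexagon and a triangle}, SIAM J. Numer. Anal. {\bf46} (2008), 1653--1681.

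\n[Ma 33] K. Mahler, {\it Zur Approximation algebraischer Zahlen} I, Math. Ann. {\bf107} (1933), 691--730.

\n[Se 04] J-P. Serre, {\it On the values of the characters of compact Lie groups}, Oberwolfach Reports {\bf1} (2004), 666--667.

\n[Se 25] ---------, {\it Z\'eros de caract\`eres}, Enseign. Math. {\bf71} (2025), 433--457; arXiv 2312.17551 (whose numbering is used here).

\n[Zh 95] E.M. Zhmud, {\it On one type of nonnegative generalized characters of a finite group}, Ukrainian Math. J. {\bf47} (1995), 1526--1540.

\end{document}
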